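# The sharp Kato threshold for good shadows and the Omori–Yau principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fontenele and Xavier conjectured, and later proved, that on a complete manifold with Ricci curvature bounded below every minimizing sequence of a $C^2$ function is asymptotic to an Omori–Yau sequence. We prove this whenever the negative part of the Ricci curvature has Kato constant less than $\frac{n-1}{n-2}$. This number is optimal: at equality, even the ordinary Omori–Yau principle can fail. The same number is the exact threshold for local volume doubling. In dimensions $n\ge4$ we also show that no spectral lower Ricci bound implies the Omori–Yau principle.

## 1. Introduction

Manifolds are smooth, connected, without boundary and of dimension $n\ge2$, and $\Delta=\operatorname{div}\nabla$. Let $f\in C^2(M)$ be bounded below. An *Omori–Yau sequence* for $f$ is a sequence $(y_j)$ with
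$$f(y_j)\to\inf f,\qquad |\nabla f|(y_j)\to0,\qquad \liminf\Delta f(y_j)\ge0 .$$
The *Omori–Yau principle* holds on $M$ if every such $f$ has one. A *good shadow* of a minimizing sequence $(x_j)$ is an Omori–Yau sequence $(y_j)$ with $d(x_j,y_j)\to0$.

Let $\operatorname{Ric}_-$ be the least nonnegative function with $\operatorname{Ric}\ge-\operatorname{Ric}_-\,g$, and let $P_t=e^{t\Delta}$ be the minimal heat semigroup. For continuous $V\ge0$ put
$$k_T(V)=\sup_{x\in M}\int_0^TP_tV(x)\,dt,\qquad \kappa(V)=\lim_{T\downarrow0}k_T(V).$$
We write $\kappa(M)=\kappa(\operatorname{Ric}_-)$ and
$$c_n=\frac{n-1}{n-2}\quad(n\ge3),\qquad c_2=\infty .$$
A lower Ricci bound gives $\kappa(M)=0$.

### Previous results

Fontenele and Xavier [FX1, Theorem 1.3] found good shadows when $M$ is complete, $\operatorname{Ric}$ is bounded below and $f$ has bounded Hessian. They conjectured that the Hessian bound is unnecessary, and proved this in [FX2]; see the account in [MP, §1].

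The Omori–Yau principle itself [O, Y] is known under the pointwise bound $\operatorname{Ric}\ge-G(d(o,\cdot))^2g$, where $G$ is positive and nondecreasing and $\int^\infty 1/G=\infty$ [PRS, B1]. Borbély [B2] showed that geodesic and stochastic completeness together do not imply it.

For Kato bounds, the strongest relevant result we know is due to Carron, Mondello and Tewodrose [CMT]. If $\kappa(M)<\frac1{n-2}$, a bounded time change turns $M$ into a finite-dimensional RCD space. This gives local volume doubling. Combined with Laplacian comparison it also gives good shadows, although that is not stated there. We claim no novelty for these conclusions in that range, which includes the case $n=2$.

### New results

**Theorem A.** *Let $M^n$ be complete.*

1. *Suppose $k_T(\operatorname{Ric}_-)\le k<c_n$. There is $C=C(n,k)$ with the following property. If $0<r\le\sqrt T$, $\varepsilon>0$, $f\in C^2(M)$ and $f(x)\le\inf_{B(x,r)}f+\varepsilon$, then some $y\in B(x,r)$ satisfies*
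$$f(y)\le f(x),\qquad|\nabla f|(y)\le C\varepsilon/r,\qquad\Delta f(y)\ge-C\varepsilon/r^2 .$$
*Moreover, $\operatorname{vol}B(x,2r)\le C\operatorname{vol}B(x,r)$ for all $x$ and all $r\le\sqrt T$.*

2. *If $\kappa(M)<c_n$, every minimizing sequence of every $C^2$ function bounded below has a good shadow.*

3. *Suppose $\operatorname{Ric}\ge-\big(V+G(d(o,\cdot))^2\big)g$, where $V\ge0$ is continuous, $\kappa(V)<c_n$, and $G>0$ is continuous and nondecreasing with $\int_0^\infty 1/G=\infty$. Then the Omori–Yau principle holds.*

The threshold $c_n$ is $n-1$ times the one in [CMT]. It also exceeds the value $1$ at which the usual perturbation theory of $\Delta+\operatorname{Ric}_-$ stops. The values of $\kappa(M)$ are dense in $(0,c_n)$; see §3.4.

The threshold cannot be improved, even to a non-strict inequality. Call $M$ *locally doubling* if $\operatorname{vol}B(x,2r)\le C\operatorname{vol}B(x,r)$ for some $C,r_0>0$, all $x$ and all $r\le r_0$.

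**Theorem B.** *For each $n\ge3$ there are two complete rotationally symmetric metrics on $\mathbb R^n$, both with $\kappa(M)=c_n$, such that:*

1. *the first has finite volume and is locally doubling, but the Omori–Yau principle fails on it;*
2. *the second is not locally doubling.*

In particular, local doubling, which suffices for the gradient flow method of [FX1, §3], does not suffice for good shadows.

The Kato condition is an $L^\infty$ condition. Its $L^2$ counterpart is a *spectral Ricci bound*: the operator $-\gamma\Delta+\operatorname{Ric}_{\min}$ is bounded below for some $\gamma>0$, where $\operatorname{Ric}_{\min}$ is the least eigenvalue of $\operatorname{Ric}$. Several classical comparison theorems extend to spectral bounds [AX, CMMR, SWZ]. The Omori–Yau principle does not.

**Theorem C.** *Let $n\ge4$ and $\varepsilon>0$. There is a complete metric on $\mathbb R^n$ for which the Omori–Yau principle fails, although*
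$$\int|\operatorname{Rm}|\,v^2\le\varepsilon\int\big(|\nabla v|^2+v^2\big)\qquad\text{for all }v\in C_c^\infty .$$
*For the same metric, $-\gamma\Delta-|\operatorname{Rm}|$ is bounded below for every $\gamma>0$.*

We do not settle the corresponding spectral question in dimensions two and three.

**Sources of the methods.** Obtaining a bounded conformal factor from a Kato bound goes back to Khas'minskii's lemma and is the method of [CMT]. The comparison in Lemma 2 is a form of the weighted-geodesic argument of Shen and Ye [SY], and corresponds to the effective-dimension-one comparison of Wylie and Yeroshkin [WY]. The number $c_n$ also occurs in the spectral Bishop–Gromov theorem [AX]. Borbély's example [B2] is a rotationally symmetric precursor of Theorem B. The thin shortcuts in Theorem C are inspired by the drawstrings of [LNN, KX].

## 2. Proof of Theorem A

**Lemma 1.** *Let $V\ge0$ be continuous with $k_T(V)\le k<\gamma<\infty$. There are constants $D,K_0$, depending only on $k$ and $\gamma$, and a smooth function $w$ such that*
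$$0\le w\le D,\qquad \Delta w+\gamma^{-1}|\nabla w|^2+V\le K_0/T .$$

*Proof.* Choose a smooth $W$ with $V\le\gamma W\le V+\frac{\gamma-k}{2T}$. Then $k_T(W)\le q_0:=\frac{\gamma+k}{2\gamma}<1$. Choose $L>0$ with $q:=q_0/(1-e^{-L})<1$, and put
$$\lambda=L/T,\qquad \mathcal R=\int_0^\infty e^{-\lambda t}P_t\,dt .$$
Split this integral into intervals of length $T$. The semigroup law and $P_t1\le1$ give $\mathcal RW\le q$.

Hence the positive operator $u\mapsto\mathcal R(Wu)$ has norm at most $q$ on $L^\infty$. Its Neumann series gives a solution of
$$u=1+\mathcal R(Wu),\qquad 1\le u\le(1-q)^{-1}.$$
In distributions, $\Delta u+Wu=\lambda(u-1)$, so $u$ is smooth. For $w=\gamma\log u$ we obtain
$$\Delta w+\gamma^{-1}|\nabla w|^2=\gamma\,\Delta u/u\le\gamma\lambda-V.\qquad\square$$

If $\gamma\le c_n$ and $\operatorname{Ric}\ge-Vg$, Lemma 1 gives
$$\operatorname{Ric}\ \ge\ (\Delta w-K)\,g+\frac{n-2}{n-1}\,dw\otimes dw,\qquad 0\le w\le D, \tag{1}$$
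with $K=K_0/T$. The rest of the proof uses only (1).

Put $E=e^D$ and $\tilde g=e^{2w}g$. The metric $\tilde g$ is complete, and $d\le\tilde d\le Ed$. Gradients, norms and Laplacians continue to refer to $g$.

**Lemma 2.** *Let $\rho=\tilde d(x,\cdot)$ and $y\ne x$. Suppose (1) holds, with a constant $K\ge0$, along a minimizing $\tilde g$-geodesic from $x$ to $y$. For $0<\eta<\rho(y)$ there is a function $\rho_\eta\ge\rho$, smooth near $y$, with $\rho_\eta(y)=\rho(y)$ and*
$$|\nabla\rho_\eta|(y)\le E,\qquad \Delta\rho_\eta(y)\le(n-1)E^4\Big(\frac1{\rho(y)-\eta}+\sqrt K\Big).$$
*If $y$ is not a $\tilde g$-cut point of $x$, one may take $\eta=0$ and $\rho_0=\rho$.*

*Proof.* Suppose first that $y$ is not a cut point. Near the geodesic, away from $x$, the function $\rho$ is smooth and $|\nabla\rho|=e^w$. Put
$$\nu=e^{-w}\nabla\rho,\qquad S=e^{-w}\nabla^2\rho,\qquad h=\operatorname{tr}S .$$
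A prime denotes differentiation with respect to $g$-arclength $s$ along the geodesic.

Differentiating $|\nabla\rho|^2=e^{2w}$ gives $S\nu=\nabla w$. The restriction of $S$ to $\nu^\perp$ therefore has trace $h-w'$, and
$$|S|^2\ge2|\nabla w|^2-(w')^2+\frac{(h-w')^2}{n-1}.$$
Bochner's formula for $\rho$, divided by $e^{2w}$, reads
$$\Delta w+2|\nabla w|^2=|S|^2+h'+hw'+\operatorname{Ric}(\nu,\nu).$$
With $\alpha=\frac{n-3}{n-1}\in[-1,1]$, these two relations and (1) give
$$h'+\alpha w'h+\frac{h^2}{n-1}\le\Delta w+\frac{n-2}{n-1}(w')^2-\operatorname{Ric}(\nu,\nu)\le K .$$
Thus $Y=e^{\alpha w}h$ satisfies $Y'+Y^2/N\le EK$, where $N=(n-1)E$.

For $s_0>0$, the function $N/(s-s_0)+\sqrt{NEK}$ satisfies the reverse inequality and tends to $+\infty$ as $s\downarrow s_0$. ODE comparison, followed by $s_0\downarrow0$, gives
$$Y\le N/s+\sqrt{NEK}.$$
Since $\Delta\rho=e^{(1-\alpha)w}Y$ and $s\ge\rho/E$, the estimate follows.

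In general we use Calabi's trick. Let $x_\eta$ be the point of the geodesic at $\tilde g$-distance $\eta$ from $x$. Then $y$ is not a cut point of $x_\eta$, and $\rho_\eta=\eta+\tilde d(x_\eta,\cdot)$ has the required properties. $\square$

**Proof of A(1).** Fix $\gamma\in(k,c_n)$ depending only on $n$ and $k$, and apply Lemma 1 to $\operatorname{Ric}_-$. Minimize $f+\varepsilon\rho^2/r^2$ on the compact set $\{\rho\le r\}\subset\overline B(x,r)$. Where $\rho=r$, this function is at least $f(x)$, which is its value at $x$. So it has a minimum point $y$ with $\rho(y)<r$, and $f(y)\le f(x)$.

If $y\ne x$, then $f+\varepsilon\rho_\eta^2/r^2$ also has a local minimum at $y$. Apply Lemma 2 and let $\eta\downarrow0$ to get
$$|\nabla f|(y)\le\frac{2E\varepsilon}r,\qquad \Delta f(y)\ge-\frac{2nE^4\varepsilon}{r^2}\big(1+r\sqrt K\big).$$
The same bounds hold if $y=x$, because $\rho^2$ is smooth there, with zero gradient and Laplacian $2ne^{2w(x)}$. Since $r\sqrt K\le\sqrt{K_0}$, the first assertion follows.

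For doubling, let $\tilde\mu=e^{2w}\operatorname{vol}_g$. The weighted Laplacian of $(M,\tilde g,\tilde\mu)$ is $e^{-2w}\Delta$. In $\tilde g$-polar coordinates at $x$, write $\tilde\mu=J(t,\xi)\,dt\,d\xi$, with $J=0$ beyond the cut time. Before the cut time, and for $t\le2E\sqrt T$, Lemma 2 gives
$$\partial_t\log J=e^{-2w}\Delta\rho\le C_1/t,\qquad C_1=C_1(n,k).$$
So $J/t^{C_1}$ is nonincreasing in this range, and hence so is $\tilde\mu\{\rho<t\}/t^{C_1+1}$. Doubling follows from
$$\{\rho<r\}\subset B(x,r),\qquad B(x,2r)\subset\{\rho<2Er\},\qquad \operatorname{vol}\le\tilde\mu\le E^2\operatorname{vol}.\qquad\square$$

**Proof of A(2).** Choose $T$ with $k_T(\operatorname{Ric}_-)<c_n$. For large $j$, apply A(1) at $x_j$ with $\varepsilon_j=f(x_j)-\inf f+1/j$ and $r_j=\varepsilon_j^{1/3}$. $\square$

**Proof of A(3).** Choose $T$ and $\gamma$ with $k_T(V)<\gamma<c_n$, apply Lemma 1, and let $\rho=\tilde d(o,\cdot)$. Along a minimizing $\tilde g$-geodesic from $o$ to $y$, (1) holds with $K=K_0/T+G(\rho(y))^2$.

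The function $\Phi(t)=\int_0^t1/G$ is increasing, concave and unbounded. For $f\in C^2(M)$ bounded below and $\delta>0$, let $y_\delta$ minimize $f+\delta\Phi(\rho)$. Then $f(y_\delta)\to\inf f$ as $\delta\to0$. If $\rho(y_\delta)\le1$ along a sequence $\delta\to0$, then $f$ attains its infimum and we are done.

Otherwise $\rho(y_\delta)>1$ for small $\delta$. By concavity of $\Phi$, the function $f+\delta\rho_\eta/G(\rho(y_\delta))$ has a local minimum at $y_\delta$. Lemma 2 and $G\ge G(0)>0$ give $|\nabla f|(y_\delta)\le C\delta$ and $\Delta f(y_\delta)\ge-C\delta$, with $C$ independent of $\delta$. $\square$

As an application, the mean curvature conclusion of [FX1, Theorem 1.7] holds without a bound on the second fundamental form.

**Corollary.** *Let $M^n$ be complete with $\kappa(M)<c_n$. Let $X$ be a $C^2$ isometric immersion of $M$ into Euclidean space, with uniformly continuous mean curvature vector $H$. Let $e_1,\dots,e_\ell$ be inner unit normals of supporting hyperplanes at a boundary point $p$ of the convex hull of $X(M)$. Then there is a sequence $(x_j)$ with $\langle X(x_j)-p,e_i\rangle\to0$ for all $i$. Every such sequence satisfies $\liminf_j\langle H(x_j),e_i\rangle\ge0$ for all $i$.*

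*Proof.* The functions $f_i=\langle X-p,e_i\rangle$ are nonnegative. Their sum has infimum zero, because $p$ lies in the closed convex hull. This gives $(x_j)$. Now $\Delta f_i=n\langle H,e_i\rangle$. Apply A(2) to each $f_i$ and use the uniform continuity of $H$. $\square$

## 3. Proof of Theorem B

In this section and the next, $\theta:[0,\infty)\to[0,2]$ is a fixed smooth nondecreasing function such that
$$\theta(q)=q\ \text{ for }q\le1,\qquad \theta(q)\le q,\qquad \theta\text{ is constant on }[2,\infty).$$

### 3.1. A chain of beads with $\kappa\le c_n$

Let $0<a_j\le\frac14$ with $\sum_{j\ge1}a_j=\infty$. Put $a_0=a_1$ and
$$t_1=1,\qquad t_{j+1}=t_j+a_j,\qquad b_j=\min(a_{j-1},a_j),\qquad\delta_j=b_j^3 .$$
On $[t_j,t_{j+1}]$ start with the function
$$\min\{\delta_j+t-t_j,\ \delta_{j+1}+t_{j+1}-t\}.$$
Its peak lies within $a_j/32$ of the midpoint. Round the peak concavely inside the middle half of the interval. For $j\ge2$, round the corner at $t_j$ convexly inside $N_j=\{|t-t_j|\le\delta_j/j\}$. Extend the result to a smooth function $\varphi$ on $[0,\infty)$, positive for $t>0$ and equal to $t$ near $0$.

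The metric
$$g=dt^2+\varphi(t)^2g_{S^{n-1}}$$
is smooth and complete on $\mathbb R^n$. Let $\sigma(t)$ be the distance from $t$ to the set $\{t_j\}$. For $j\ge2$,
$$|\varphi'|\le1\ \text{ and }\ \sigma/2\le\varphi\le a_j\ \text{ on }[t_j,t_{j+1}],\qquad \delta_j\le\varphi\le(1+1/j)\delta_j\ \text{ on }N_j. \tag{2}$$
The Ricci eigenvalues are
$$-(n-1)\frac{\varphi''}\varphi\qquad\text{and}\qquad-\frac{\varphi''}\varphi+(n-2)\frac{1-\varphi'^2}{\varphi^2}.$$
Outside a compact set, therefore, $\operatorname{Ric}_-=(n-1)(\varphi'')_+/\varphi$, and this vanishes off the necks $N_j$.

We estimate $\kappa$ using the identity
$$-\Delta\varphi^{2-n}=(n-2)\varphi^{1-n}\varphi''. \tag{3}$$
Fix a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $[-\frac18,\frac18]$ and supported in $(-\frac14,\frac14)$. The functions
$$U_j=c_n\Big(\frac{(1+1/j)\delta_j}{\varphi}\Big)^{n-2}\chi\Big(\frac{t-t_j}{b_j}\Big),\qquad j\ge2,$$
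have disjoint supports.

On $\{|t-t_j|\le b_j/8\}$, which contains $N_j$, (2) and (3) give $-\Delta U_j\ge\operatorname{Ric}_-$. On the rest of the support, $\varphi$ is linear and comparable to $b_j$, so
$$|\Delta U_j|\le C\delta_j^{n-2}b_j^{-n}=Cb_j^{2n-6}\le C .$$
For each $J\ge2$, the function $U=\sum_{j\ge J}U_j$ thus satisfies, on all of $M$,
$$0\le U\le c_n(1+1/J)^{n-2},\qquad-\Delta U\ge\operatorname{Ric}_--C_J .$$

Let $\Omega$ be a smooth relatively compact domain, with Dirichlet semigroup $P^\Omega_t$. The function $\int_0^TP_t^\Omega\operatorname{Ric}_-\,dt$ solves $(\partial_T-\Delta)v=\operatorname{Ric}_-$ with zero initial and boundary values. By the maximum principle it is at most $U+C_JT$. Exhausting $M$ gives
$$k_T(\operatorname{Ric}_-)\le\sup U+C_JT. \tag{4}$$
Let $T\to0$ and then $J\to\infty$. We obtain $\kappa(M)\le c_n$.

By Theorem A, equality holds as soon as either the Omori–Yau principle or local doubling fails.

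### 3.2. The first metric

Take $a_j=1/(j+3)$. The volume is finite because $\sum a_j^n<\infty$. On $[t_j,t_{j+1}]$ define
$$q_j(t)=\varphi(t)^{1-n}\Big(3\varphi(t_j)^{n-1}+\int_{t_j}^t\varphi^{n-1}\Big).$$
Then $q_j(t_j)=3$, and (2) gives
$$q_j(t_{j+1})\ge c\,a_j^{3-2n}\to\infty,\qquad q_j\le Ca_j^n\sigma^{1-n}.$$
For large $j$ we have $q_j>2$ near both endpoints. So the functions $\theta(q_j)$ join to a smooth positive function $p(t)$ for large $t$. Extend $p$ smoothly and nonnegatively to $[0,\infty)$, with $p=0$ near $0$. Since $n\ge3$,
$$\int_{t_j}^{t_{j+1}}p\le C\int_0^\infty\min(1,a_j^ns^{1-n})\,ds\le Ca_j^{n/(n-1)},$$
and the right side is summable.

Hence $f=-\int_0^tp$ is smooth and bounded, and $t\to\infty$ along every minimizing sequence. For large $t$, wherever $|\nabla f|=p<1$ we have $p=q_j$ nearby, and so
$$\Delta f=-\varphi^{1-n}(\varphi^{n-1}q_j)'=-1 .$$
Thus $f$ has no Omori–Yau sequence.

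It remains to check local doubling, and it is enough to consider centres $x=(t_x,\xi_x)$ with $t_x$ large. Since $t_j=\log j+O(1)$, all intervals $[t_j,t_{j+1}]$ within distance $2$ of $t_x$ have length comparable to $a=e^{-t_x}$. We claim that
$$\operatorname{vol}B(x,r)\asymp r\min(r,a)^{n-1}\qquad(r\le2),$$
which implies doubling.

The ball contains the set $\{|t-t_x|<r/2,\ \varphi(t)\angle(\xi,\xi_x)<r/2\}$. Its volume is at least $c\int_{|t-t_x|<r/2}\min(r,\varphi)^{n-1}dt$, so $\varphi\ge\sigma/2$ gives the lower bound.

For the upper bound, the ball lies in the band $|t-t_x|<r$. If $\varphi(t_x)\le2r$, then $\varphi\le C\min(r,a)$ on the band, which suffices. If $\varphi(t_x)>2r$, then $r\le Ca$ and $\varphi$ is within a factor $2$ of $\varphi(t_x)$ on the band. The ball then has angular radius at most $2r/\varphi(t_x)$, and hence volume at most $Cr^n$.

### 3.3. The second metric

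Let $(a_j)$ consist of consecutive blocks indexed by $i\ge4$. The $i$th block has $2i$ terms equal to $i^{-2}$, followed by one term equal to $i^{-1}$. Let $x_i$ lie over the midpoint of the $2i$ short intervals. By (2),
$$\operatorname{vol}B(x_i,1/i)\le Ci^{1-2n}.$$
The ball $B(x_i,4/i)$ contains the whole bead over the following long interval, whose volume is at least $ci^{-n}$. So local doubling fails. This proves Theorem B. $\square$

### 3.4. Intermediate values of $\kappa$

Let $n\ge3$ and $0<\beta<1$. Take a profile $\varphi$ with successive slopes $1,\beta,1$, with the first corner rounded concavely and the second convexly. The resulting manifold $N$ is Euclidean outside a compact set. The Green potential $U$ of $\operatorname{Ric}_-$ is a multiple of $\varphi^{2-n}$ on the end, and its maximum is
$$U(0)=(n-1)\int_0^\infty(\varphi'')_+(t)\,\varphi(t)^{n-2}\int_t^\infty\varphi(s)^{1-n}\,ds\,dt .$$
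This tends to $c_n(1-\beta)$ as the rounding of the convex corner shrinks.

Insert copies of the non-Euclidean part of $N$, scaled by small factors tending to zero, at the centres of disjoint unit balls of $\mathbb R^n$. Cutting off the rescaled potentials at unit scale, the argument for (4) gives $\kappa(M)\le U(0)$. Conversely, by scaling and domain monotonicity, $k_T(\operatorname{Ric}_-)$ dominates $\int_0^{T'}P_t^\Omega\operatorname{Ric}_-(0)\,dt$, computed in $N$, for every $T'$ and every bounded $\Omega\subset N$. Hence $\kappa(M)=U(0)$, and these values are dense in $(0,c_n)$.

## 4. Proof of Theorem C

Put $m=n-1\ge3$. On $\mathbb R_z\times\mathbb R^m_y$ we use a metric
$$g=\psi(z,y)^2dz^2+|dy|^2,\qquad0<\psi\le1 .$$
In the coframe $(\psi\,dz,dy^i)$, the only nonzero connection forms are $\omega^0_i=-\omega^i_0=\psi_{y_i}dz$. Hence
$$|\operatorname{Rm}|\le C_n|\nabla_y^2\psi|/\psi. \tag{5}$$
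Also $|\nabla F|^2=\psi^{-2}F_z^2+|\nabla_yF|^2$, and
$$\Delta F=\psi^{-2}F_{zz}-\psi^{-3}\psi_zF_z+\mathcal LF,\qquad \mathcal L=\Delta_y+\nabla_y\log\psi\cdot\nabla_y. \tag{6}$$

We construct $\psi$ and a smooth function $F$, bounded above, whose supremum is approached only as $z\to+\infty$, such that
$$|\nabla F|\ge1\quad\text{or}\quad\Delta F\ge1\qquad\text{at each point with }z\ge0. \tag{7}$$
Then $-F$ has no Omori–Yau sequence. The idea is to confine the failure of $\Delta F\ge1$ to steep ridges. The metric is shortened along their crests, so the gradient is large there too.

### Step 1. A background function

Let $z_1=0$ and $z_{j+1}=z_j+1/j$. Let $I_j=[z_j,z_{j+1}]$, and let $Z_j$ be its closed middle fifth. Choose a smooth $A:\mathbb R\to\mathbb R$ with
$$A'>0,\qquad A'\le6/j\ \text{ on }I_j,\qquad A''=4\ \text{ on }I_j\setminus Z_j .$$
For example, take $A'=4(z-z_j)+4/j$ on the component of $[0,\infty)\setminus\bigcup Z_i$ containing $z_j$, and interpolate. Then $A_\infty=\sup A$ is finite.

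We now work in one slab $I_j\times\mathbb R^m$. Choose smooth functions $b_1,\dots,b_4$ of $z$, with values in $[0,1]$ and supported in the open middle third of $I_j$, such that $b_1=1$ on $Z_j$ and $b_{i+1}=1$ on $\operatorname{supp}b_i$. Take $b_2$ to be the square of a smooth function, so that $(b_2')^2/b_2$ is bounded on $\{b_2>0\}$.

Choose $D>0$ with $e^D\min_{I_j}A'\ge2$, and put
$$\Lambda=e^{2D}\Big(\max_{I_j}|A''|+D\max|b_3'|\max_{I_j}A'\Big).$$
Choose smooth, even, $4\mathbb Z^m$-periodic functions $S_1,S_2$ of mean zero such that:

- $S_1(\xi)=\Lambda+4$ whenever $\operatorname{dist}(\xi,4\mathbb Z^m)\notin[\frac13,\frac23]$;
- $S_2\ge-1$ everywhere, and $S_2(0)=\Lambda+3$.

Let $H_i$ be the periodic mean-zero solution of $\Delta H_i=S_i$. It is even, so its gradient vanishes on the lattice.

The last parameter is a small $a=a(j)>0$. Constants below may depend on $j$ and on the preceding choices, but not on $a$. All $O(\cdot)$ and $o(1)$ terms are uniform on the slab as $a\to0$. Write
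$$r=\operatorname{dist}(y,4a\mathbb Z^m),\qquad s=r/a .$$

### Step 2. The metric

Fix a smooth nondecreasing $\Theta$, equal to $0$ on $(-\infty,3]$ and to $1$ on $[4,\infty)$. Set
$$\psi=\exp\Big(-D\,b_3(z)\,\Theta\Big(\frac{\log r}{\log a}\Big)\Big).$$
Then $\psi=1$ for $r\ge a^3$, and $\psi=e^{-Db_3(z)}$ for $r\le a^4$, so $\psi$ is smooth. With $\eta=C/|\log a|$,
$$e^{-D}\le\psi\le1,\qquad0\le\psi_r/\psi\le\eta/r,\qquad|\nabla^2_y\psi|/\psi\le\eta\,r^{-2}\mathbf 1_{\{r\le a^3\}}. \tag{8}$$
We take $a$ small enough that $\eta\le1$.

Let $B_a\subset\mathbb R^m$ be the ball of radius $a$ about a lattice point. Let $\bar v$ be the mean of a smooth function $v$ over $B_a$. Since $m\ge3$, the Hardy and Poincaré inequalities give
$$\int_{B_a}\frac{(v-\bar v)^2}{r^2}\le C\int_{B_a}|\nabla_yv|^2 .$$
Moreover,
$$\bar v^2\int_{B_{a^3}}r^{-2}\le Ca^{3(m-2)-m}\int_{B_a}v^2\le C\int_{B_a}v^2 .$$
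Sum over the lattice, integrate in $z$, and use (5) and (8). For $a$ small enough,
$$\int_{I_j\times\mathbb R^m}|\operatorname{Rm}|\,v^2\,d\mathrm{vol}\le\frac\varepsilon j\int_{I_j\times\mathbb R^m}\big(|\nabla v|^2+v^2\big)\,d\mathrm{vol} \tag{9}$$
for all $v\in C_c^\infty(\mathbb R^n)$.

### Step 3. The function

Fix a smooth nonincreasing $\chi:[0,\infty)\to[0,1]$, vanishing on $[1,\infty)$, with $\chi'<0$ on $[\frac13,\frac23]$. Let $\zeta:[0,\infty)\to[0,1]$ be smooth, zero near $0$, and equal to $1$ on $[a^4/2,\infty)$. Define
$$q(z,t)=b_2(z)^m\chi(t)t^{-m},\qquad R=2a\int_s^\infty\zeta(at)\,\theta(q(z,t))\,dt,$$
$$Q=a^2\big(b_1(z)H_1(y/a)+b_4(z)H_2(y/a)\big),\qquad F=A+Q+R .$$
The function $R$ vanishes for $r\ge a$ and is independent of $y$ near the lattice. So $F$ is smooth.

The functions $Q,Q_z,Q_{zz}$ are $O(a^2)$, and $|\nabla_yQ|\le Cr=O(a)$. To estimate $R$, note that
$$\theta(q)+|q\theta'(q)|+|q^2\theta''(q)|\le C\min(q,1),\qquad\int_0^\infty\min(q(z,t),1)\,dt\le2b_2(z).$$
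Where $b_2>0$, differentiation under the integral therefore gives
$$|R|\le Ca,\qquad|R_z|\le Ca|b_2'|,\qquad|R_{zz}|\le Ca\big(|b_2''|+(b_2')^2/b_2\big).$$
Where $b_2=0$, all three quantities vanish, since $m\ge3$. Thus $F-A$ and its first two $z$-derivatives are $O(a)$. By (6) and (8),
$$\Delta F=\big[\psi^{-2}A''-\psi^{-3}\psi_zA'\big]+b_1S_1(y/a)+b_4S_2(y/a)+\mathcal LR+o(1). \tag{10}$$
The bracket has absolute value at most $\Lambda$.

### Step 4. Verification of (7)

*Case 1: $z\in\operatorname{supp}b_2$ and $r\le a^4$.* Here $\psi=e^{-D}$, so
$$|\nabla F|\ge e^D\big(A'-O(a)\big)\ge2-O(a).$$

*Case 2: $r>a^4$ and $q(z,s)\ge1$.* Here $R_r=-2\theta(q)\le-2$, so again $|\nabla F|\ge2-O(a)$.

At every other point, either $R$ vanishes nearby, or $R_r=-2b_2^m\chi(s)s^{-m}$ nearby. In the second situation, $R_r\le0$ and $\psi_r/\psi\le1/r$ give
$$\mathcal LR=R_{rr}+\Big(\frac{m-1}r+\frac{\psi_r}\psi\Big)R_r\ \ge\ R_{rr}+\frac mrR_r=\frac2a\,b_2^m\,|\chi'(s)|\,s^{-m}. \tag{11}$$
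So $\mathcal LR\ge0$ at all remaining points. We divide them into two further cases.

*Case 3: $z\in\operatorname{supp}b_3$ and $r\le a^3$.* Here $b_4=1$ and $s\le a^2$. Hence $b_1S_1\ge0$ and $S_2=\Lambda+3+o(1)$. By (10), $\Delta F\ge3-o(1)$.

*Case 4: all other points.* Here $\psi=1$ nearby, so the bracket in (10) equals $A''$.

- If $z\in\operatorname{supp}b_1$ and $s\in[\frac13,\frac23]$, then $b_2=1$. By (11), $\Delta F\ge c/a-C$.
- Otherwise $b_1S_1=b_1(\Lambda+4)$. Since $A''=4$ off $Z_j$ and $b_1=1$ on $Z_j$, we have $A''+b_1S_1\ge4$. As $S_2\ge-1$, we get $\Delta F\ge3-o(1)$.

Thus (7) holds on the slab for all sufficiently small $a$.

### Step 5. Assembly

For each $j$ choose $a(j)$ so small that (7) and (9) hold and that
$$|F-A|\le\tfrac12\big(A_\infty-A(z_{j+1})\big)\qquad\text{on }I_j\times\mathbb R^m .$$
On the outer thirds of each slab, $\psi=1$ and $F=A$. Use the same formulas for $z<0$. The pieces then join smoothly. We have $\sup F=A_\infty$, and this value is approached only as $z\to+\infty$. By (7), the Omori–Yau principle fails.

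Along a curve of finite length, $y$ is bounded. So is $z$, because the metric is Euclidean for $z<0$ and crossing the $j$th slab costs length at least $2/(3j)$. Hence $g$ is complete.

Summing (9) over $j$ gives the inequality in Theorem C. Finally, fix $\gamma>0$. We have $\varepsilon/j\le\gamma$ for all but finitely many $j$. On the exceptional slabs, $|\operatorname{Rm}|$ is bounded, by periodicity in $y$. Therefore
$$\int|\operatorname{Rm}|\,v^2\le\gamma\int|\nabla v|^2+C_\gamma\int v^2\qquad\text{for all }v\in C_c^\infty.\qquad\square$$

## References

[AX] G. Antonelli, K. Xu, *New spectral Bishop–Gromov and Bonnet–Myers theorems and applications to isoperimetry*, arXiv:2405.08918.

[B1] A. Borbély, *A remark on the Omori–Yau maximum principle*, arXiv:1203.0178.

[B2] A. Borbély, *Stochastic completeness and the Omori–Yau maximum principle*, J. Geom. Anal. 27 (2017).

[CMMR] G. Catino, L. Mari, P. Mastrolia, A. Roncoroni, *Criticality, splitting theorems under spectral Ricci bounds and the topology of stable minimal hypersurfaces*, arXiv:2412.12631.

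[CMT] G. Carron, I. Mondello, D. Tewodrose, *Kato meets Bakry–Émery*, arXiv:2305.07428.

[FX1] F. Fontenele, F. Xavier, *Good shadows, dynamics, and convex hulls*, arXiv:0908.4083.

[FX2] F. Fontenele, F. Xavier, *Good shadows, dynamics and convex hulls of complete submanifolds*, Asian J. Math. 15 (2011).

[KX] D. Kazaras, K. Xu, *Drawstrings and flexibility in the Geroch conjecture*, arXiv:2309.03756.

[LNN] M.-C. Lee, A. Naber, R. Neumayer, *$d_p$-convergence and $\epsilon$-regularity theorems for entropy and scalar curvature lower bounds*, Geom. Topol. 27 (2023).

[MP] L. Mari, L. F. Pessoa, *Maximum principles at infinity and the Ahlfors–Khas'minskii duality: an overview*, arXiv:1801.05263.

[O] H. Omori, *Isometric immersions of Riemannian manifolds*, J. Math. Soc. Japan 19 (1967).

[PRS] S. Pigola, M. Rigoli, A. G. Setti, *Maximum principles on Riemannian manifolds and applications*, Mem. Amer. Math. Soc. 174 (2005).

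[SWZ] Y. Sun, C. Wang, G. Zhu, *Warped product splitting under spectral Ricci curvature*, arXiv:2611.40893.

[SY] Y. Shen, R. Ye, *On the geometry and topology of manifolds of positive bi-Ricci curvature*, preprint, 1997.

[WY] W. Wylie, D. Yeroshkin, *On the geometry of Riemannian manifolds with density*, arXiv:1602.08000.

[Y] S.-T. Yau, *Harmonic functions on complete Riemannian manifolds*, Comm. Pure Appl. Math. 28 (1975).
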